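# A polynomial–exponential dichotomy for First-Fit chain partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milans and Wigal proved that, when a fixed poset of width two is forbidden, the worst-case number of chains used by First-Fit is either at most quasi-polynomial or at least exponential in the width $w$. We replace "quasi-polynomial" by "polynomial". In particular, First-Fit uses $w^{O(\log n)}$ chains on posets with no ladder of height $n$, and this exponent is optimal up to a constant factor. We extend the dichotomy to all hereditary classes of posets. We also replace the tower-type bound for an arbitrary forbidden poset of width two by $2^{O(w\log w)}$, and show that this is tight.

## 1. Introduction

Posets are finite, subposets are induced, $P^*$ is the dual of $P$, and $\lg=\log_2$. First-Fit receives the points of a poset one at a time and puts each into the first chain that can accept it. For a class $\mathcal P$, let $\mathrm{FF}(w,\mathcal P)$ be the supremum of the number of chains it uses on members of width at most $w$. For the class of $Q$-free posets we write $\mathrm{FF}(w,Q)$.

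The *ladder* $L_n$ consists of chains $x_1<\dots<x_n$ and $y_1<\dots<y_n$, with $x_i<y_j$ for $i\le j$ and $x_i\parallel y_j$ for $i>j$. Let $\mathcal Q$ be the family of series compositions of subposets of ladders.

### Previous results

- First-Fit is unbounded on posets of width two (Kierstead [K]; see [BKKMS]). Bosek, Krawczyk and Matecki [BKM] proved that $\mathrm{FF}(w,Q)$ is finite when $Q$ has width at most two. Their bound is of tower type.
- Kierstead and Smith [KS] proved $\mathrm{FF}(w,L_n)\le w^{2.5\lg(2w)+2\lg n}$. Bosek, Kierstead, Krawczyk, Matecki and Smith [BKKMS] proved $\mathrm{FF}(w,L_n)\ge w^{\lg(n-1)}/(n-1)$.
- The dichotomy theorem of Milans and Wigal [MW] states that, for $Q$ of width two, $\mathrm{FF}(w,Q)\le w^{O(|Q|\lg w)}$ if $Q\in\mathcal Q$, and $\mathrm{FF}(w,Q)\ge 2^w-1$ otherwise.

To my knowledge these are the best previous general bounds. Polynomial bounds were known in special cases, including two incomparable chains [DJW] and $L_n$ for $n\le3$ [KS, MW].

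The lower bound in [MW] comes from the *reservoirs* $R_k$. The poset $R_k$ has width $k$ and a First-Fit partition into $2^k-1$ chains. The poset $R_1$ is a point. For $k\ge2$, put $m=2^{k-1}-1$ and let $S_i$ be the union of the first $i$ chains of $R_{k-1}$. Then $R_k$ consists of disjoint copies $S_m<\dots<S_1<R_{k-1}$ and a chain $x_{m+1}<\dots<x_1$. The point $x_i$ is above $S_i,\dots,S_m$ and incomparable with the other copies. The $S_i$ keep their chain numbers, $x_i$ goes into chain $i$, and the top copy uses $m$ new chains.

### New results

**Theorem 1.** There is an absolute constant $c$ such that $\mathrm{FF}(w,L_n)\le w^{c\lg n}$ for all $n\ge2$ and $w\ge1$. Consequently, for $Q$ of width two,
$$\mathrm{FF}(w,Q)\le w^{O(|Q|)}\ \text{ if }Q\in\mathcal Q,\qquad \mathrm{FF}(w,Q)\ge2^w-1\ \text{ if }Q\notin\mathcal Q.$$

Let $Z_8$ be the width-two poset on $v_1,\dots,v_8$ in which $v_i<v_j$ exactly when $j\ge i+2$.

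**Theorem 2.** For every $Q$ of width at most two there is a constant $C$ with $\mathrm{FF}(w,Q)\le w^{Cw}$. Moreover, $\mathrm{FF}(w,Z_8)\ge w!$.

**Theorem 3.** Let $\mathcal P$ be a class of posets closed under taking subposets.

1. If $\mathcal P$ contains every poset of width two, then $\mathrm{FF}(2,\mathcal P)=\infty$.
2. Otherwise, if $\mathcal P$ contains every $R_k$ or contains every $R_k^*$, then $2^w-1\le \mathrm{FF}(w,\mathcal P)\le w^{O(w)}$.
3. In all remaining cases, $\mathrm{FF}(w,\mathcal P)\le w^{O(1)}$.

The implied constants depend on $\mathcal P$.

All the upper bounds, and the lower bound $w!$, are new. They settle Questions 9 and 18 and Problems 17 and 19 of [MW].

**Method and credit.** The Kierstead–Smith recursion loses a factor polynomial in $w$ each time it halves the width. We recurse instead on approximate First-Fit partitions. For ladder-free posets, this lets us divide the width by some $t$ at a cost polynomial in $nt$.

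Lemma 6 starts from the antichain argument of [KS]. Lemma 5 is in the spirit of Tomon's sparsification argument [T]. Ordering points by large intervals, as in Lemma 12, is a device used by Fox and Pham [FP]. The use of consecutive ladders to capture all posets of width two comes from [BKM]; see also [LR].

Sections 2–4 prove Theorem 1. Throughout, we assume $w\ge2$, since $w=1$ is trivial.

## 2. Walls and pieces

A *wall* is a poset $P$ partitioned into nonempty chains $C_1,C_2,\dots$ such that, for $i<j$, every point of $C_j$ is incomparable with some point of $C_i$. Such a point is called a *witness*. Points of $C_i$ have *colour* $i$. Walls are exactly the partitions that First-Fit can produce, and the dual of a wall is a wall. We use the following fact.

> **(W)** If $p$ has colour greater than $i$, then $C_i$ has a point that is not below $p$, and the least such point is incomparable with $p$.

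Indeed, a witness is not below $p$. The least such point is at most the witness, so it is not above $p$ either.

For a set $S$ of points, let $c(S)$ be its number of colours and $\operatorname{wd}(S)$ its width. A set is *rainbow* if its points have distinct colours. Relations between sets, such as $X<Y$ or $X\parallel Y$, are meant to hold for all pairs of points.

A *piece* is a set $S\subseteq P$ such that $y\in S$ whenever $x<y<z$, $x,z\in S$, and the colour of $y$ occurs in $S$. The whole wall is a piece. Intersecting a piece with an order-convex set gives a piece, as does restricting it to some of its colours.

Each colour $i$ of a piece $S$ occupies a segment of $C_i$, with ends $\operatorname{bot}_S(i)\le\operatorname{top}_S(i)$. Define two partial orders on the colours of $S$, called its *defect orders*:
$$i\prec_S^+j\iff i<j\text{ and }\operatorname{top}_S(i)<\operatorname{top}_S(j),$$
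$$i\prec_S^-j\iff i<j\text{ and }\operatorname{bot}_S(i)>\operatorname{bot}_S(j).$$

**Lemma 4.** Let $i<j$ be colours of a piece $S$.

(a) If some $x\in S\cap C_j$ is comparable with all of $S\cap C_i$, then $i\prec_S^+j$ or $i\prec_S^-j$. In particular, if both defect orders are antichains, then $S$ is a wall.

(b) If $i\prec_S^+j$, then $\operatorname{top}_S(i)$ has a successor in $C_i$, and this successor is incomparable with $\operatorname{top}_S(j)$.

*Proof.* (a) A witness for $x$ in $C_i$ lies outside $S$. By duality, assume it is above $\operatorname{top}_S(i)$. Then $\operatorname{top}_S(i)$ is not above $x$, so $\operatorname{top}_S(i)<x\le\operatorname{top}_S(j)$.

(b) Since $S$ is a piece, no point of $C_i$ lies strictly between the two tops. Apply (W) with $p=\operatorname{top}_S(j)$. ∎

Let $S^+$ consist of $S$ and the successors of its points in their colour classes. We say that $S$ has *room $s$ above* in a piece $F$ if there are pieces $S=S_0,S_1,\dots,S_s\subseteq F$ with $S_{r-1}^+\subseteq S_r$ for each $r$. Room below is defined dually. Room is inherited by subpieces of $S$, and every piece has unlimited room in $P$.

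Fix $K\ge24$. For a nonempty piece $F$, put
$$\Theta(F)=\max_S\ c(S)\left(\frac{\operatorname{wd}(F)}{\operatorname{wd}(S)}\right)^K,$$
where $S$ ranges over the nonempty pieces contained in $F$. Thus $\Theta(F)\ge c(F)$, and every such $S$ satisfies
$$c(S)\le\Theta(F)\bigl(\operatorname{wd}(S)/\operatorname{wd}(F)\bigr)^K.\tag{1}$$

**Lemma 5.** Put $\varphi(m)=\frac m4\,(m/\Theta(F))^{1/(K-1)}$. Every nonempty rainbow set $Y\subseteq F$ has a point $y$ with $|\{y'\in Y:y'\le y\}|>\varphi(|Y|)$. The dual statement also holds.

*Proof.* Let $Y$ be a smallest counterexample to either statement, and put $m=|Y|$. Since $\varphi(1)<1$, we have $m\ge2$. By duality, assume that each point of $Y$ has at most $\varphi(m)$ points of $Y$ weakly below it.

For $y\in Y$, consider the piece
$$S_y=\{x\in F:y\le x\le y'\text{ for some }y'\in Y\}.$$
Partition $F$ into $v=\operatorname{wd}(F)$ chains, by Dilworth's theorem. Each chain meets at most $\varphi(m)$ of the sets $S_y$. To see this, take its largest point $x$ in $\bigcup_y S_y$, and choose $y'\in Y$ with $x\le y'$. Every $y$ for which $S_y$ meets the chain satisfies $y\le y'$.

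Hence $\sum_y\operatorname{wd}(S_y)\le v\varphi(m)$. There is therefore a set $Y'\subseteq Y$ of $\lceil m/2\rceil$ points $y$ with $\operatorname{wd}(S_y)\le2v\varphi(m)/m$. By (1), each of them has at most
$$c(S_y)\le\Theta(F)\,(2\varphi(m)/m)^K=2^{2-K}\varphi(m)\le\varphi(|Y'|)$$
points of $Y'$ weakly above it. So $Y'$ is a smaller counterexample. ∎

A *block chain* in a partial order $\prec$ is a sequence of nonempty sets $X_1\prec\dots\prec X_h$. Let $V(\prec)$ be the maximum of $\sum_r|X_r|^{1/3}$ over all block chains.

A piece with $M$ colours is *clean* if, in each of its two defect orders,

- $V\le3M^{1/3}$, and
- every colour is comparable with at most $M/100$ others.

By Lemma 4(b), the defect orders of the whole wall $P$ are antichains. So $P$ is clean.

**Lemma 6.** If $F$ is a clean piece with $M\ge8$ colours, then $\Theta(F)>2M$.

*Proof.* Suppose $\Theta(F)\le2M$, and put $v=\operatorname{wd}(F)$. Call the largest $\lceil M/2\rceil$ colours of $F$ *high* and the others *low*. By (1), the high colours of $F$ contain an antichain $A$ with $|A|\ge4^{-1/K}v\ge0.9v$.

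By Lemma 4(a), each $a\in A$ has a witness in $F$ for all but at most $M/50$ low colours. So at most $M/10$ low colours fail to supply such a witness to more than $|A|/5$ points of $A$. At least $\lfloor M/2\rfloor-M/10\ge M/3$ low colours remain.

Let $J=\{x:x<a\text{ for some }a\in A\}$. For a remaining colour $i$, consider the last point of $F\cap C_i$ in $J$ and the first point of $F\cap C_i$ outside $J$, when they exist. The former is above no point of $A$, and the latter is below no point of $A$. Hence every $a\in A$ with a witness in $F\cap C_i$ is incomparable with one of these two points. One of them is therefore incomparable with at least $0.4|A|\ge v/3$ points of $A$.

We obtain a rainbow set $Y$ of at least $M/6$ such points, lying either entirely inside or entirely outside $J$. For $y\in Y$, define the piece
$$T_y=\begin{cases}\{x\in F\cap J:x\ge y\}&\text{in the first case},\\ \{x\in F\setminus J:x\le y\}&\text{in the second case}.\end{cases}$$
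Every point of $A$ incomparable with $y$ is incomparable with all of $T_y$. Hence $\operatorname{wd}(T_y)\le2v/3$, and (1) gives $c(T_y)\le2M(2/3)^K<M/48$.

But Lemma 5 gives a point $y\in Y$ with
$$c(T_y)>\varphi(M/6)\ge\frac M{24}\,12^{-1/(K-1)}\ge\frac M{48},$$
a contradiction. ∎

## 3. Cleaning, and a criterion for polynomial bounds

**Lemma 7.** Suppose that every open interval of an $N$-element poset has at most $\mu$ elements. Then there is a subset of at least $N/8$ elements within which each element is comparable with at most $4\sqrt{\mu N}$ others.

*Proof.* Let $d^-(y)$ and $d^+(y)$ count the elements strictly below and strictly above $y$. Counting three-element chains gives $\sum_yd^-(y)d^+(y)\le\mu N^2/2$. So at least $N/2$ elements have $d^-d^+\le\mu N$. By duality, we may assume that at least $N/4$ have $d^+\le\sqrt{\mu N}$. The comparability graph on these elements has average degree at most $2\sqrt{\mu N}$, so at least half of them have degree at most $4\sqrt{\mu N}$. ∎

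**Lemma 8.** Let $S$ be a piece with $m\ge1$ colours. Suppose both defect orders have $V\le\rho m^{1/3}$, where $\rho\ge1$. Then $S$ has a clean restriction to $\Omega(m/\rho^6)$ of its colours. The implied constant is absolute.

*Proof.* Put $\delta=10^{-10}$, $q=\lceil\rho^3/\delta\rceil$ and $\lambda=\rho m^{1/3}/q$. For each defect order $\prec$, let $r(i)$ be the value of $V$ on $\{j:j\prec i\}$. Concatenating block chains shows that
$$i\prec X_1\prec\dots\prec X_h\prec i'\quad\Longrightarrow\quad r(i')-r(i)\ge\sum_a|X_a|^{1/3}.\tag{2}$$

Cut $[0,\rho m^{1/3}]$ into $q$ intervals of length $\lambda$. There is a set of $N\ge m/q^2$ colours on which each of the two functions $r$ stays in one interval. By (2), every open interval of either order on this set has size at most
$$\lambda^3=\rho^3m/q^3\le\delta N.$$

Apply Lemma 7 to the two orders in turn. We get a set $X$ of at least $N/64$ colours in which all comparability degrees are at most $4\sqrt\delta N\le|X|/100$.

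In a block chain within $X$, the first and last blocks contribute at most $2|X|^{1/3}$ to $V$. By (2), the other blocks contribute at most $\lambda\le|X|^{1/3}$. So the restriction to $X$ is clean. ∎

**Proposition 9.** Let $P$ be a wall of width at most $w$. Let $s\ge1$ be an integer, let $K\ge24$ and $B,\Gamma\ge2$, and put $\eta=1/(24s)$. Suppose that the following hold whenever a piece $S$ has room $s$ above in a piece $F$.

- **(H1)** Every chain of $\prec_S^+$ has at most $B$ elements.
- **(H2)** If $\prec_S^+$ has a block chain of $h$ blocks, each of size at least $m\ge B$, then $h\le\Gamma(\Theta(F)/m)^\eta$.

Suppose also that the dual statements hold. Then $c(P)\le B^4w^{O(K\lg\Gamma)}$, with an absolute implied constant.

*Proof.* We construct nonempty clean pieces $P=F_0\supset F_1\supset\cdots$. Write $M_k=c(F_k)$, and stop as soon as $M_k<B^4$.

*Step $k$.* Choose a piece $S_k\subseteq F_k$ attaining $\Theta(F_k)$, and put
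$$\tau_k=K\lg\frac{\operatorname{wd}(F_k)}{\operatorname{wd}(S_k)}.$$
By Lemma 6, $2M_k<\Theta(F_k)=c(S_k)2^{\tau_k}$. Therefore
$$\tau_k>1,\qquad c(S_k)\ge2^{-\tau_k}M_k,\qquad\Theta(F_k)\le2^{\tau_k}M_k.\tag{3}$$

In passing from $F_k$ to $S_k$, the top of each surviving colour is either unchanged or lowered. Its bottom is either unchanged or raised. Restrict $S_k$ to at least a quarter of its colours, all behaving alike in both respects, and call the result $S'_k$. Say that step $k$ is *lowering* if the tops in $S_k'$ were lowered. Obtain $F_{k+1}$ from $S'_k$ by Lemma 8, using the least admissible $\rho$.

The width decreases at each step, so the process stops, and
$$\sum_k\tau_k\le K\lg w.\tag{4}$$
Put $\lambda_k=\lg(M_k/M_{k+1})\ge0$. It remains to bound $\sum_k\lambda_k$.

*Finding room.* Suppose step $k$ is lowering, so that $(S'_k)^+\subseteq F_k$. If there have been at least $s$ lowering steps, let $k_1<\dots<k_s=k$ be the last $s$ of them and put $j(k)=k_1$. The sequence $S'_k,F_{k_s},\dots,F_{k_1}$ shows that $S'_k$ has room $s$ above in $F_{j(k)}$. If there have been fewer, put $j(k)=0$. The same conclusion then holds because $F_0=P$. Define
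$$E_k^+=\sum_{i=j(k)}^k(\tau_i+\lambda_i).$$
By (3), $\Theta(F_{j(k)})\le2^{E_k^+}M_k$. For a step that is not lowering, put $E_k^+=0$.

An index $i$ can lie in $[j(k),k]$ only if $k$ is among the first $s$ lowering steps from $i$ onwards. Defining $E_k^-$ dually, we obtain
$$\sum_k(E_k^++E_k^-)\le2s\sum_k(\tau_k+\lambda_k).\tag{5}$$

*Bounding the defects.* We claim that
$$V(\prec^+_{S'_k})\le O(\Gamma)\,2^{\eta E_k^+}M_k^{1/3}.\tag{6}$$
If step $k$ is not lowering, this order is a restriction of $\prec^+_{F_k}$, and (6) holds because $F_k$ is clean.

If the step is lowering, consider any block chain. By (H1), the blocks of size less than $B$ contribute at most $B^{4/3}\le M_k^{1/3}$. Group the other blocks by the interval $(M_k2^{-r-1},M_k2^{-r}]$ containing their size. By (H2), they contribute at most
$$\sum_{r\ge0}\Gamma\bigl(2^{r+1+E_k^+}\bigr)^\eta\,(M_k2^{-r})^{1/3}.$$
Since $\eta\le1/24$, this geometric series proves (6). The dual bound follows in the same way.

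*Summing the losses.* By (3) and (6), the value of $\rho$ used in step $k$ satisfies
$$\lg\rho\le O(\lg\Gamma)+\tau_k/3+\eta(E_k^++E_k^-).$$
Lemma 8 gives $\lambda_k\le\tau_k+6\lg\rho+O(1)$. As $\tau_k>1$, it follows that
$$\lambda_k\le O(\lg\Gamma)\,\tau_k+6\eta(E_k^++E_k^-).$$
Sum over $k$, and use (5) and $12\eta s=1/2$:
$$\sum_k\lambda_k\le O(\lg\Gamma)\sum_k\tau_k+\frac12\sum_k\lambda_k.$$
By (4), $\sum_k\lambda_k=O(K\lg\Gamma\lg w)$. The last piece has fewer than $B^4$ colours, which proves the bound. ∎

## 4. Proof of Theorem 1

Let $P$ be an $L_n$-free wall of width at most $w$. We verify the hypotheses of Proposition 9 with $s=1$ and $K=24$. Since $L_n$ is self-dual, it suffices to treat $\prec^+$.

Let $S^+\subseteq F$. Consider a block chain of $\prec_S^+$ with $h\ge2$ blocks, each of size at least $m$. Write $y_i=\operatorname{top}_S(i)$. For a colour $i$ in one of the first $h-1$ blocks, Lemma 4(b) gives a successor $z_i\in F$ of $y_i$. If $j$ is in a later block than $i$, then $y_i<y_j$ and $z_i\parallel y_j$. In particular, $z_j$ cannot be below $z_i$.

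Order the colours of the first $h-1$ blocks by putting $i$ before $j$ when $j$ is in a later block and $z_i<z_j$. An $n$-element chain in this order would give a copy of $L_n$ on the corresponding points $y_i,z_i$. So the order is a union of fewer than $n$ antichains.

Each block meets one of these antichains in at least $m/n$ colours, and the same antichain serves for some $q\ge(h-1)/n$ blocks. The corresponding points $z_i$ form rainbow sets $Z_1,\dots,Z_q\subseteq F$. Each has size at least $m/n$, and $Z_a\parallel Z_b$ for $a\ne b$.

The pieces
$$\{x\in F:z\le x\le z'\text{ for some }z,z'\in Z_a\},\qquad a=1,\dots,q,$$
are also pairwise incomparable. So $q\le w$, and one of them has width at most $\operatorname{wd}(F)/q$. By (1), $m/n\le\Theta(F)q^{-24}$. Since $h\le2nq$, we get
$$h\le2nw\qquad\text{and}\qquad h\le2n^2(\Theta(F)/m)^{1/24}.$$
These bounds also hold for $h=1$. Proposition 9 applies with $B=2nw$ and $\Gamma=2n^2$, and gives
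$$c(P)\le(2nw)^4w^{O(\lg n)}=w^{O(\lg n)}.$$

For the second assertion we use two results of [MW]. By their Lemma 1, an $n$-element subposet of a ladder embeds in $L_n$. By their Theorem 5, if $a,b$ are integers with $\mathrm{FF}(w,Q_1)<a$ and $\mathrm{FF}(w,Q_2)<b$, then forbidding the series composition of $Q_1$ and $Q_2$ gives the bound $abw^2+(a+b)w$.

So if $Q\in\mathcal Q$ is composed of subposets of ladders of sizes $n_1,\dots,n_k$, we obtain the exponent $O(\sum_i\lg(2n_i))=O(|Q|)$. The lower bound for $Q\notin\mathcal Q$ is that of [MW]. ∎

## 5. Forbidding an arbitrary poset of width two

Fix $Q$ of width at most two. Put $q=\max(2,|Q|)$ and $s=q^2$. In this section $P$ is a $Q$-free wall. The constants below depend on $Q$ only through $q$, so every statement may be dualized.

A *staircase* is a sequence of nonempty rainbow sets $Y_1<\dots<Y_h$, called blocks, such that every colour in $Y_a$ is smaller than every colour in $Y_{a+1}$. It is an *$(h,m)$-staircase* if each block has at least $m$ points.

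A *lift* of this staircase is a sequence of nonempty rainbow sets $U_1,\dots,U_k$ for which there are indices $a_1<\dots<a_{k+1}$ such that

- each point of $U_r$ is strictly above a point of the same colour in $Y_{a_r}$, and
- $U_r\parallel Y_{a_{r'}}$ whenever $r<r'\le k+1$.

Deleting or shrinking blocks preserves being a lift. The definition also has two immediate consequences. The whole lift is incomparable with some point of the staircase. No point of a later block of the lift is below a point of an earlier block.

An *$\ell$-ruler* for a set $T$ of colours is a chain of *marks* $x_0<\dots<x_\ell$ such that every colour of $T$ occurs in every open interval $(x_{a-1},x_a)$. Write $(x_a,x_b)_T$ for the set of points of $(x_a,x_b)$ with colours in $T$. The *span* of the ruler is the piece $(x_0,x_\ell)_T$. For $a<b<\ell$ we have $((x_a,x_b)_T)^+\subseteq(x_a,x_{b+1})_T$. This and its dual show that
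$$(x_a,x_b)_T\text{ has room }\ell-b\text{ above and room }a\text{ below in the span.}\tag{7}$$

We will show that large staircases cannot be lifted repeatedly without producing a ruler for many colours.

**Lemma 10.** There is an integer $h^*=h^*(q)$ such that $P$ has no sequence of $s$ staircases, each after the first a lift of its predecessor, in which the last has at least $h^*$ blocks.

*Proof.* Suppose there is such a sequence. Choose a colour from each block of the last staircase. Let $y_i^a$ be the point of the $i$-th chosen colour in the $a$-th staircase. Then $y_i^a$ is strictly increasing in each index, and $y_i^{a+1}\parallel y_j^a$ for $i<j$.

It follows that, for $a<b$ and $i<j$, either $y_j^a\parallel y_i^b$ or $y_j^a<y_i^b$. If $h^*$ is large enough, Ramsey's theorem lets us keep $q$ colours for which the alternative depends only on $(a,b)$.

Form a graph on $[s]$ by joining $a$ and $b$ when the first alternative holds. Consecutive integers are adjacent. By monotonicity, an edge $ab$ makes the whole interval $[a,b]$ a clique.

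Suppose some edge has $b-a\ge q-1$. Then $P$ contains the product order $[q]\times[q]$. This contains $Q$, since the dimension of a poset is at most its width.

Otherwise, start at $1$ and repeatedly move to the largest neighbour. This gives an increasing induced path with $q$ vertices. So $P$ contains the poset on $[q]\times[q]$ defined by
$$(a,i)\le(b,j)\iff b\ge a+2,\ \text{ or }\ b\in\{a,a+1\}\text{ and }i\le j.\tag{8}$$
This poset also contains $Q$ (cf. [BKM, LR]). We include the argument.

The components of the incomparability graph of $Q$ are linearly ordered by $Q$. In each component, take the distance levels from a minimal point $x$. The graph is bipartite, so the levels are chains. If $x\ne u<v$ lie in this component, then every path from $x$ to $v$ contains a neighbour of $u$, namely its last vertex that is not above $u$. So the level of $u$ is at most that of $v$.

Listing all levels in order partitions $Q$ into at most $q$ chains $G_1,G_2,\dots$. No point is below a point of an earlier chain, and $G_a<G_b$ for $b\ge a+2$. The points of $G_a$ below $v\in G_{a+1}$ form an initial segment that grows with $v$. We can therefore choose real numbers $f(v)$, one level at a time and strictly increasing on each level, such that
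$$u<v\iff f(u)\le f(v)\qquad(u\in G_a,\ v\in G_{a+1}).$$
Replace the values of $f$ by their ranks. Then $v\mapsto(a,f(v))$, for $v\in G_a$, embeds $Q$ in (8).

Both cases contradict $Q$-freeness. ∎

**Lemma 11.** Let $k,\ell\ge1$ be integers and put $g=4\ell(k+1)$. Let $Y$ be a $(2g^{2\ell},m)$-staircase in a piece $S$. Then one of the following holds.

- There is an $\ell$-ruler for at least $m/(2\ell+1)$ colours of $Y$, with marks in distinct blocks of $Y$.
- $Y$ has a lift in $S^+$ with $k$ blocks, each of size at least $m/(2\ell+1)$.

*Proof.* Choose a point $p_a$ in each block $Y_a$. Consider $y\in Y_a$ with $a\le g^{2\ell}$. For $0\le e\le2\ell$, put $\pi_e=p_{a+g^e}$, and let $u_e(y)$ be the least point of the colour of $y$ that is not below $\pi_e$.

By (W), $y<u_e(y)$ and $u_e(y)\parallel\pi_e$. The predecessor of $u_e(y)$ in its colour class is at least $y$ and below $\pi_e$. Hence $u_e(y)\in S^+$.

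Define the *type* of $y$ to be the least $e<2\ell$ such that $u_{e+1}(y)$ is not above $\pi_e$. If there is none, the type is $\infty$. Assign to each of the first $g^{2\ell}$ blocks a type shared by at least $m/(2\ell+1)$ of its points.

Suppose $y$ has type $\infty$, and let $0<e<2\ell$. Since $u_{e+1}(y)>\pi_e$ and $u_e(y)\parallel\pi_e$, we have $u_e(y)<u_{e+1}(y)$. The minimality of $u_{e+1}(y)$ gives $u_e(y)<\pi_{e+1}$, and the type gives $\pi_{e-1}<u_e(y)$. So if some block has type $\infty$, its chain $\pi_0<\pi_2<\dots<\pi_{2\ell}$ is the required ruler.

Otherwise, at least $g^{2\ell}/(2\ell)$ blocks have the same finite type $e$. Some interval of $g^{e+1}$ consecutive indices contains at least $g^{e+1}/(2\ell)$ of them. Among these, at least $g/(4\ell)=k+1$ indices are congruent modulo $2g^e$. Choose such indices $a_1<\dots<a_{k+1}$.

For $r<r'$ we have $a_r+g^e<a_{r'}<a_r+g^{e+1}$. If $y\in Y_{a_r}$ has type $e$, then $u_{e+1}(y)$ is neither above $p_{a_r+g^e}$ nor below $p_{a_r+g^{e+1}}$. It is therefore incomparable with all of $Y_{a_{r'}}$. These points $u_{e+1}(y)$, for $r\le k$, form the required lift. ∎

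Call a piece $F$ *$(D,\mu)$-coherent* if every rainbow set $X\subseteq F$ with $|X|\ge\mu$ has a point comparable with at least $|X|/D$ points of $X$, counting itself. Dilworth's theorem and Lemma 5 show that, for $\mu\ge1$,
$$F\text{ is }(D,\mu)\text{-coherent if }D\ge\operatorname{wd}(F)\ \text{ or }\ D\ge4(\Theta(F)/\mu)^{1/(K-1)}.\tag{9}$$

**Lemma 12.** Let $U_1,\dots,U_k$ be a lift in a $(D,\mu)$-coherent piece, where $D\ge2$. Suppose its blocks have size at least $m\ge\mu$, and $k>3200D^2h$. Then deleting and shrinking blocks produces an $(h,m/k)$-staircase.

*Proof.* Shrink every block to exactly $m'=\lceil m\rceil$ points, and let $U$ be their union. For $x,y\in U$, write $x\ll y$ if $x<y$ and more than $m'$ points of $U$ lie strictly between them. This is a strict partial order.

Suppose $\ll$ has no chain of $2h$ elements. Then it has an antichain of size $N\ge km'/(2h)$. Apply Lemma 7 to the original order on this set. We get a rainbow set $X$ with $|X|\ge N/8\ge\mu$ in which each point is comparable with at most
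$$1+4\sqrt{m'N}\le5\sqrt{m'N}\le40|X|\sqrt{2h/k}<|X|/D$$
points. This contradicts coherence.

So $\ll$ has a chain of $2h$ elements. Its gaps give sets $X_1<\dots<X_{2h-1}$ in $U$, each of size greater than $m'$. Each $X_r$ meets at least two blocks, and the block index is weakly increasing along the order of $U$. Hence $X_1,X_3,\dots,X_{2h-1}$ occupy disjoint, increasing ranges of blocks. From each of these sets, keep its largest intersection with a block. ∎

**Proposition 13.** For each $\ell\ge1$ there is an integer $\sigma=\sigma(q,\ell)\ge1$ with the following property. Let $D\ge2$ be an integer and let $\mu\ge1$. Let $S$ have room $s$ above in a $(D,\mu)$-coherent piece $F$, and let $Y$ be a $(D^\sigma,D^\sigma\mu)$-staircase in $S$.

Then there are a staircase $Y'$ in $F$ and an $\ell$-ruler for at least $\mu$ colours of $F$, with marks in distinct blocks of $Y'$. Either $Y'=Y$, or $Y'$ is a lift of a staircase in $F$. If all points of $Y$ are tops of $S$, the latter alternative can be guaranteed.

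*Proof.* Put $h_{s-1}=h^*$. For $j=s-2,\dots,0$, put
$$k_j=3201D^2h_{j+1},\qquad h_j=2\bigl(4\ell(k_j+1)\bigr)^{2\ell}.$$
These are polynomials in $D$. Choose $\sigma$ so that $D^\sigma\ge h_0$ and $D^\sigma\ge\prod_j\bigl((2\ell+1)k_j\bigr)$ for all $D\ge2$.

Let $S=S_0,\dots,S_s$ be pieces witnessing the room, and let $Y^0$ consist of the first $h_0$ blocks of $Y$. Given a staircase $Y^j\subseteq S_j$ with $h_j$ blocks, where $j\le s-2$, apply Lemma 11 with $k=k_j$. If it gives a ruler, stop. Otherwise apply Lemma 12 to the lift. This gives a staircase $Y^{j+1}\subseteq S_{j+1}$ with $h_{j+1}$ blocks that is a lift of $Y^j$.

Step $j$ divides the guaranteed block size by $(2\ell+1)k_j$. So all block sizes, and the number of colours of any ruler found, are at least $\mu$. By Lemma 10, the process stops before producing $Y^{s-1}$.

Finally, suppose the points of $Y$ are tops of $S$. By Lemma 4(b), the successors of the points in its first $k_0$ blocks form a lift. Use this lift in place of Lemma 11 at step $0$. ∎

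Since $F$ is a piece, the span of the resulting ruler is contained in $F$.

## 6. Proof of Theorem 2

### The upper bound

Let $P$ be a $Q$-free wall of width at most $w$. Call a piece $F$ *centred* if it has a point $x$ of its largest colour such that the piece
$$S=\{y\in P:y\parallel x\text{ and the colour of }y\text{ occurs in }F\}$$
has room $s$ both above and below in $F$.

The whole wall is centred. So is the span of any $(2s+3)$-ruler for a nonempty colour set $T$. Indeed, choose $x$ of the largest colour of $T$ in $(x_{s+1},x_{s+2})$. Every colour of $T$ occurs in both neighbouring intervals, so $S\subseteq(x_s,x_{s+3})_T$, and (7) applies.

Put $\sigma=\sigma(q,2s+3)$ and $C=7\sigma+3$. We claim that a centred piece $F$ with $M\ge w^C$ colours contains a centred piece of smaller width with at least $M/w^C$ colours. Iterating this claim gives $c(P)<w^{Cw}$.

Take $x$ and $S$ as in the definition. The piece $S$ has $M-1$ colours, so it contains a rainbow chain of size at least $(M-1)/w$. Put $H=w^{2\sigma}$, and shorten this chain to $Hr$ points, where $r\ge M/(w^3H)$ is an integer.

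We now use a block version of the Erdős–Szekeres argument (cf. [SZ]). Split the chain into $H$ equal consecutive parts in two ways: by position, and by colour. The $H\times H$ matrix of intersection sizes has all row and column sums equal to $r$. By Birkhoff's theorem, it is a nonnegative combination of at most $H^2$ permutation matrices. So along some permutation all entries are at least
$$r/H^2\ge M/w^{6\sigma+3}.$$
This permutation has a monotone subsequence of length $w^\sigma$. Thus, after dualizing if necessary, $S$ contains a $(w^\sigma,\,w^\sigma M/w^C)$-staircase.

By (9), Proposition 13 applies with $D=w$ and $\mu=M/w^C$. Let $F'\subseteq F$ be the span of the resulting ruler. It is centred and has at least $M/w^C$ colours.

Some point of $F$ is incomparable with the whole staircase $Y'$. We can take $x$ if $Y'=Y$, and otherwise such a point exists because $Y'$ is a lift. This point is incomparable with the two end marks, and hence with all of $F'$. Therefore $\operatorname{wd}(F')<\operatorname{wd}(F)$, which proves the claim.

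### The lower bound

The incomparability graph of $Z_8$ is the path on eight vertices. We construct walls $W_w$ of width at most $w$, with $w!$ colours, whose incomparability graphs have no such induced path. The construction adds a third layer to the reservoir construction of [MW].

Let $W_1$ be a point. Given $W_w$, put $m=w!$. The colours of $W_{w+1}$ will be $[w+1]\times[m]$, in lexicographic order. On $I=[w]\times[m]$, define a second linear order by
$$(a,i)\lhd(b,j)\iff a<b,\ \text{ or }\ a=b\text{ and }i>j.$$
Extend it by a last element $\infty$.

For $c=(a,i)\in I$, take a copy $X_c$ of the first $i$ colours of $W_w$, recoloured $(a,1),\dots,(a,i)$. Also take two new points $y_c,z_c$ of colour $c$. Let $X_\infty$ be a full copy of $W_w$ with colours $(w+1,1),\dots,(w+1,m)$. Besides the relations inside the copies, impose exactly the following:

- $X_c<X_d$ and $y_c<y_d$ when $c\lhd d$;
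- $X_c<y_d$ and $y_c<z_d$ when $c\unlhd d$;
- $X_c<z_d$ for all $c,d$;
- $z_c<z_d$ when $c\lhd d$ and $c,d$ have the same first coordinate.

These relations are transitive. The points $z_c$ form $w$ chains, and the union of the copies has width at most $w$. An antichain meets at most one of these two sets and contains at most one $y_c$. So the width is at most $w+1$.

Colour $c\in I$ occurs only in copies $X_d$ with $d\unlhd c$ and at $y_c<z_c$. Hence every colour class is a chain. For colours $c=(a,i)<d=(b,j)$, witnesses of colour $c$ are given by the following table.

| Point of colour $d$ | Witness if $a<b$ | Witness if $a=b$ |
|---|---|---|
| a point in a copy | $y_c$ | a point in the same copy |
| $y_d$ | $z_c$ | a point of colour $c$ in $X_c$ |
| $z_d$ | $z_c$ | $y_c$ |

Thus $W_{w+1}$ is a wall with $(w+1)!$ colours.

Suppose its incomparability graph has an induced path on eight vertices. Each $X_c$ is a module: every outside vertex is adjacent to all or none of it. By induction, the path does not lie in one copy. A path on at least four vertices has no nontrivial module, so the path meets each copy at most once.

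Call its vertices $X$-, $y$- and $z$-vertices. The $X$-vertices are independent, as are the $y$-vertices, and there are no $X$–$z$ edges. The neighbourhoods of the $X$-vertices among the $y$-vertices are nested. So are those of the $z$-vertices. Two internal vertices of a path cannot have nested neighbourhoods, so at most one internal vertex is an $X$-vertex.

If no two $z$-vertices are adjacent, then likewise at most one internal vertex is a $z$-vertex. At least four of the six internal vertices are then $y$-vertices. Two of these are adjacent, a contradiction.

Otherwise, since the $z$-vertices induce a complete multipartite graph, they form a subpath with two or three vertices. Its two ends cannot both have $y$-neighbours on the path, because nestedness would give a chord. So this subpath contains an end of the path. At least four consecutive internal vertices remain, of which at least three are $y$-vertices. Again two are adjacent, a contradiction. ∎

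## 7. Proof of Theorem 3

Part 1 is Kierstead's theorem. Part 2 follows from the First-Fit partitions of the reservoirs, duality, and Theorem 2. For part 3, we may assume that $\mathcal P$ omits a poset $Q$ of width two and, since $R_{k-1}\subseteq R_k$, omits both $R_k$ and $R_k^*$ for some $k$.

Put $n=2^k$, and define *nested ladders* $\Lambda_a$ as follows. The poset $\Lambda_0$ is a point. The poset $\Lambda_{a+1}$ consists of copies $X_1<\dots<X_n$ of $\Lambda_a$ and a chain $p_1<\dots<p_n$, with
$$p_r<X_{r'}\text{ for }r\le r',\qquad p_r\parallel X_{r'}\text{ for }r>r'.$$

By induction, $R_j$ embeds in $\Lambda_{j-1}^*$ for $j\le k$. Indeed, leave the lowest copy of $\Lambda_{j-2}^*$ unused, embed the successive copies that make up $R_j$ in the next ones, and use the lowest points of the chain for the $x_i$.

Call a set *$(a,b)$-free* if it contains neither $\Lambda_a$ nor $\Lambda_b^*$. All members of $\mathcal P$ are $(k-1,k-1)$-free. It therefore suffices to prove the following proposition.

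**Proposition 14.** For all $a,b\ge0$ there are positive integers $\ell,C$, depending only on $Q,n,a,b$, such that every $Q$-free wall $P$ of width at most $w$ satisfies the following.

(i) If $P$ is $(a,b)$-free, then $c(P)<w^C$.

(ii) If the span of an $\ell$-ruler for $T$ is $(a,b)$-free, then $|T|<w^C$.

*Proof.* We use induction on $a+b$. If $a=0$ or $b=0$, only the empty set is $(a,b)$-free. Otherwise, choose $\ell',C'$ for which (ii) holds for both $(a-1,b)$ and $(a,b-1)$. This is possible because (ii) is preserved when the constants increase. Let $q,s$ be as in Section 5, and put $\sigma=\sigma(q,n(\ell'+1))$.

**Claim.** Let $D\ge2$ be an integer and let $\mu\ge w^{C'}$. Let $S$ have room $s$ above in an $(a,b)$-free, $(D,\mu)$-coherent piece $F$. Then $\prec_S^+$ has no block chain of $D^\sigma$ blocks, each of size at least $D^\sigma\mu$.

*Proof of the claim.* The tops of such a block chain form a staircase. Proposition 13 gives an $n(\ell'+1)$-ruler for at least $\mu$ colours of $F$. Its marks lie in distinct blocks of a lift of some staircase $Y''\subseteq F$.

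Take $n$ successive disjoint groups of $\ell'+1$ consecutive marks. These are $\ell'$-rulers, with spans $J_1<\dots<J_n$ contained in $F$. No $J_r$ contains $\Lambda_b^*$. By induction, each therefore contains $\Lambda_{a-1}$.

Let $p_r$ be the point of $Y''$ with the same colour as the first mark of group $r$. By the definition of a lift, $p_1<\dots<p_n$, and $p_r<J_{r'}$ for $r\le r'$. For $r>r'$, the point $p_r$ is incomparable with both end marks of group $r'$, so $p_r\parallel J_{r'}$. Thus $F$ contains $\Lambda_a$, a contradiction. This proves the claim.

The dual claim follows in the same way from (ii) for $(a,b-1)$.

Now set
$$B=w^{2\sigma+2C'},\qquad \Gamma=32^\sigma,\qquad K=48s\sigma+1.$$
We verify (H1) and (H2) whenever $S$ has room $s$ above in an $(a,b)$-free piece $F$. Their duals follow from the dual claim.

Apply the claim with $D=w$ and $\mu=w^{C'}$, using (9). It shows that every chain of $\prec_S^+$ has fewer than $w^{2\sigma+C'}$ elements. This proves (H1).

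For (H2), consider a block chain of $h$ blocks, each of size at least $m\ge B$. Since $\Theta(F)\ge m$, we may assume $h\ge2^\sigma$. Put $D=\lfloor h^{1/\sigma}\rfloor$ and $\mu=m/D^\sigma$. As $D^\sigma\le h<w^{2\sigma+C'}$, we have $\mu\ge w^{C'}$. By the claim, $F$ is not $(D,\mu)$-coherent. Hence (9) gives
$$D<4\left(\frac{\Theta(F)D^\sigma}{m}\right)^{1/(K-1)}\le4D^{1/2}\left(\frac{\Theta(F)}m\right)^{1/(K-1)}.$$
It follows that
$$h\le(2D)^\sigma\le32^\sigma(\Theta(F)/m)^{1/(24s)},$$
which is (H2).

If $P$ is $(a,b)$-free, then so are all its pieces. Proposition 9 therefore proves (i), with some integer exponent $C_0$.

For (ii), take $\ell=2s+1$. Let $F$ be an $(a,b)$-free span of an $\ell$-ruler for $T$, and let $S=(x_s,x_{s+1})_T$. By (7), $S$ has room $s$ above and below in $F$. By (H1) and its dual, each defect order of $S$ is a union of at most $B$ antichains. So some set of at least $|T|/B^2$ colours is an antichain in both orders.

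By Lemma 4(a), the restriction of $S$ to these colours is itself a wall. It is $Q$-free and $(a,b)$-free, so (i) gives $|T|<B^2w^{C_0}$. Both assertions now hold with $C=C_0+4\sigma+4C'$. ∎

This completes the proof of Theorem 3.

**A remaining question.** By Theorem 2, $\mathrm{FF}(w,Q)=2^{\Theta(w\log w)}$ for every width-two poset $Q$ containing $Z_8$. For the other width-two posets outside $\mathcal Q$, including the skewed butterfly of [MW], the theorems above place $\mathrm{FF}(w,Q)$ between $2^w-1$ and $2^{O(w\log w)}$. We do not determine which of them have growth $2^{O(w)}$.
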